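# A Single Parameter for the Black Hole Interior Needs Two Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the interior operators of a typical large black hole in AdS depend on the microstate only through a time shift. We settle this question in a finite-dimensional model of the small algebra. Ordinary time shifts fail: when many modes are tested, the best probability of a smooth horizon is $\pi/4$, and we find the exact optimum for every range of the shift. A single parameter does suffice once the interior is given its own Hamiltonian, whose norm can be as small as $e^{-S}$. For a generic spectrum, the firewall probability is then $O(Se^{-S})$ in almost all states. The range of the parameter is optimal in the limit of many modes.

## 1 Introduction

The firewall arguments [1, 2, 3] show that no fixed set of operators gives a smooth horizon to the typical microstates of a large AdS black hole. The mirror operators of Papadodimas and Raju [4] escape this conclusion by depending on the state. It is natural to ask how simple this dependence can be made.

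For the time-shifted thermofield doubles, one number is enough [5]. Van Breukelen [6] proposed that the same holds for typical one-sided states. One evolves the state until it comes within $O(1/N)$ of the natural cone of a reference state, and then uses the mirror operators of the reference state. The support for this proposal was heuristic. Later work has studied state dependence on restricted code spaces [7] and on states of low complexity [8], while the typical-state problem is still regarded as open [9].

In this paper, we determine what a single parameter $T$ can achieve. Let $S$ be the entropy, and let $T$ range up to $\exp(\tau e^S)$. We take $S$ large and then test many exterior modes. The probability $p$ of a smooth horizon in a typical state behaves as follows.

1. Any explicit time dependence gives $p\le 1-e^{-\tau}$.
2. For the time shifts of [6], the optimum is an explicit function $G(\tau)^2$, which saturates at $\pi/4$. That proposal therefore fails, however long one waits.
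3. The operators $e^{iHT}e^{iKT}\widetilde{\mathcal O}e^{-iKT}e^{-iHT}$, with one fixed and exponentially small interior Hamiltonian $K$, attain $p=1-e^{-\tau}$. With a longer range, they attain $p=1-O(Se^{-S})$.

The upper bounds hold for any Hamiltonian. The constructions assume a generic spectrum. The operator form in item 3 holds for exactly conserved exterior modes in a narrow energy window. Otherwise, we obtain the same probabilities from the mirror operators of the states $e^{iHT}e^{iKT}\Psi_0$.

Several ingredients have precedents. Item 1 is a sphere-covering bound in the manner of Shannon [10], and serves as our benchmark. Related counting appears in [11]. It is well known that time evolution confines a state to a torus [12, 13]. The constant $\pi/4$ occurs when phases are aligned with a single target vector [14, 15], whereas item 2 optimizes over all interior operators. Two successive evolutions are known to generate state designs [16], and aperiodic driving can explore all of Hilbert space [17]. Designs of fixed order do not control the events of probability $\exp(-ce^S)$ on which item 3 depends. We use a second moment conditioned on moduli, as in phase retrieval [18], and combine it with concentration, as in [19].

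In section 2, we define the model and put the paradox in quantitative form. Section 3 gives the upper bounds and applies them to the natural cone. In section 4, we construct the interior Hamiltonian. Three appendices contain the supporting estimates.

## 2 Interior Operators

### 2.1 Typical Black Hole

Let $\mathcal W$ be the span of the $D=e^S$ energy eigenstates with energies in $E_0\pm\delta E$, where $\delta E$ is of order one. The microcanonical density matrix is $\rho$, and we measure time in units of the inverse temperature $\beta$.

A typical state is a Haar-random unit vector $\psi\in\mathcal W$. We write $\psi=g/\|g\|$, where the components $g_j$ in the energy basis are independent standard complex Gaussians. Their moduli $R_j$ have density $2re^{-r^2}$ and mean $\sqrt\pi/2$. "With high probability" means with probability tending to one as $D\to\infty$.

We use two standard concentration inequalities [20]. For a 1-Lipschitz function $f$,

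$$
\Pr\big(f(g)\ge \mathbb E f+t\big)\le e^{-t^2},\qquad 
\Pr\big(|f(\psi)-\operatorname{median}f|\ge t\big)\le 2e^{-(D-1)t^2}. \tag{2.1}
$$

To define a generic spectrum, fix $\eta\le1$ with $\log(1/\eta)=o(D)$, for example $\eta=e^{-S}$. Displace each level in the window by $\eta\xi_j$, with the $\xi_j$ independent and uniform on $[0,1]$. The eigenvectors and $\mathcal W$ stay fixed, and we absorb $\eta$ into $\delta E$. A statement holds for a *generic spectrum* if it holds with high probability over $\xi$.

We will use the times $t_k=2\pi k/\eta$. For $k\ne l$, the phases $E_j(t_k-t_l)$ are independent and uniform on the circle.

### 2.2 Mirror Operators

We keep finitely many exterior modes and truncate their occupation numbers. The small algebra $\mathcal A$ is then modelled by the $d\times d$ matrices, acting on the first factor of $\mathcal H=\mathbb C^d\otimes\mathcal R$. It is spanned by $e_{mn}=|m\rangle\langle n|$.

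The microcanonical state restricts to $\sigma=\operatorname{diag}(p_n)$, which is thermal at leading order. As $D\to\infty$, we keep $d$ fixed and $p_{\min}=\min_n p_n$ bounded below. Constants $C$ depend only on $d$ and this lower bound.

An *interior* is a set of operators $\tilde e_{mn}$ on $\mathcal R$ with

$$
\tilde e_{mn}^\dagger=\tilde e_{nm},\qquad \tilde e_{mn}\tilde e_{kl}=\delta_{nk}\tilde e_{ml}.
$$

They may vanish on part of $\mathcal R$. The projector onto the infalling vacuum is

$$
P=\sum_{m,n}\sqrt{p_mp_n}\;e_{mn}\tilde e_{mn}, \tag{2.2}
$$

and $\langle\psi|P|\psi\rangle$ is the probability of a smooth horizon. Every $\psi$ in the range of $P$ obeys the mirror equations of [4],

$$
\sqrt{p_m}\,\tilde e_{mn}A\,\psi=\sqrt{p_n}\,A\,e_{nm}\,\psi\qquad (A\in\mathcal A). \tag{2.3}
$$

Let $\sigma_\Psi$ be the exterior density matrix of a state $\Psi$. We call $\Psi$ an *equilibrium state* if $\|\sigma_\Psi-\sigma\|_2^2<8d/D$.

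In a Haar-random state, $\langle\Psi|A|\Psi\rangle$ has mean $\operatorname{Tr}\rho A$ and variance at most $\operatorname{Tr}(\rho A^\dagger A)/D$. The same is true of a state with equal moduli and independent uniform phases. Summing over $A=e_{mn}$ and using Markov's inequality, we find that either kind of state is in equilibrium with probability at least $7/8$.

For large $D$, an equilibrium state can be written as $\Psi=\sigma_\Psi^{1/2}\sum_n|n\rangle\otimes\phi_n$ with orthonormal $\phi_n$. Its Tomita–Takesaki mirror operators are

$$
\tilde e_{mn}=Je_{mn}J=|\phi_m\rangle\langle\phi_n| .
$$

We call these the interior of $\Psi$. For this interior, $P$ projects onto $\Psi'=\sum_n\sqrt{p_n}|n\rangle\otimes\phi_n$, and

$$
\|\Psi'-\Psi\|=\|\sigma^{1/2}-\sigma_\Psi^{1/2}\|_2\le p_{\min}^{-1/2}\|\sigma-\sigma_\Psi\|_2\le C/\sqrt D. \tag{2.4}
$$

### 2.3 The Paradox

We call an operator $0\le P\le1$ an *$\alpha$-test* if $\operatorname{Tr}\rho P\le\alpha$. Define

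$$
\alpha_0=\sum_np_n^2+\Big\|\rho-\sum_ne_{nn}\rho e_{nn}\Big\|_1 .
$$

The second term vanishes when the occupation numbers commute with $H$, which is the approximation made in [3]. For thermal bosonic modes, the first term approaches $\prod_i\tanh(\beta\omega_i/2)$ as the truncation is removed. It is small when many modes are tested.

The interior operators of [6] need only obey their algebra on special states. To cover this possibility, let $X_{mn}=X_{nm}^\dagger$ be arbitrary bounded operators on $\mathcal H$. We measure their violation of (2.3) by

$$
\mathcal V=\sum_{m,n}\ \sum_{A\in\{1,e_{kl}\}}F_{mn}(A)^\dagger F_{mn}(A),\qquad 
F_{mn}(A)=\sqrt{p_m}X_{mn}A-\sqrt{p_n}Ae_{nm}.
$$

**Lemma 1.** *The spectral projector $Q$ of $\mathcal V$ on $[0,\delta^2]$ is an $(\alpha_0+2d\delta)$-test. In particular, the vacuum projector of any interior is an $\alpha_0$-test.*

*Proof.* Each $F$ in the sum obeys $\|FQ\|\le\delta$. Direct substitution gives

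$$
p_ne_{mm}-p_me_{nn}=\sqrt{p_m}\,F_{nm}(e_{nm})^\dagger-\sqrt{p_n}\,e_{mn}F_{mn}(1).
$$

Multiply by $Q$ on both sides and sum over $n$. This gives $\|Qe_{mm}Q-p_mQ\|\le2d\delta$, and hence $\|e_{mm}Qe_{mm}\|\le p_m+2d\delta$. Therefore

$$
\sum_m\operatorname{Tr}(e_{mm}\rho e_{mm}Q)\le\sum_mp_m^2+2d\delta .
$$

Replacing $\sum_me_{mm}\rho e_{mm}$ by $\rho$ costs at most the second term of $\alpha_0$. For an interior, take $X=\tilde e$ and $\delta=0$, and note that $P\le Q$ by (2.3). ∎

This is a quantitative form of the argument in [3]. The question is how much a state-dependent time can improve on $\alpha_0$.

## 3 The Limits of Explicit Time Dependence

### 3.1 Arbitrary Time Dependence

Let $h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.

**Theorem 1.** *For any $\alpha$-tests $P_1,\dots,P_L$ and any $0<\alpha<p<1$,*

$$
\Pr\Big(\max_k\langle\psi|P_k|\psi\rangle\ge p\Big)\le L\,e^{Dh(\alpha)}(1-p)^{(1-\alpha)D}. \tag{3.1}
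$$

*Proof.* Compress one test to $\mathcal W$. Its eigenvalues $x_j\in[0,1]$ have mean at most $\alpha$. By unitary invariance, we must bound the probability that $\sum_j(x_j-p)R_j^2\ge0$.

For $0<\lambda<1/(1-p)$, this probability is at most $\prod_j[1-\lambda(x_j-p)]^{-1}$. The logarithm of each factor is convex and increasing in $x_j$, so the product is at most

$$
[1-\lambda(1-p)]^{-\alpha D}\,[1+\lambda p]^{-(1-\alpha)D}.
$$

Set $\lambda=(p-\alpha)/[p(1-p)]$, use $p^{\alpha D}\le1$, and sum over the tests. ∎

Now consider any family of $\alpha$-tests with $\|P_T-P_{T'}\|\le e^{o(D)}|T-T'|$. On $|T|\le e^{\tau D}$, it is approximated within $1/D$ by $e^{\tau D+o(D)}$ of its members. With high probability, therefore,

$$
\sup_{|T|\le e^{\tau D}}\langle\psi|P_T|\psi\rangle\le1-\exp\Big(-\frac{\tau+h(\alpha)}{1-\alpha}\Big)+o(1). \tag{3.2}
$$

The right side tends to $1-e^{-\tau}$ as $\alpha\to0$.

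### 3.2 Time Shifts

The proposal of [6] applies a fixed test to $\psi(T)=e^{-iHT}\psi$. With $I_0$ the modified Bessel function and $R$ distributed as $R_j$, define

$$
\ell(\lambda)=\mathbb E\log I_0(\lambda R),\qquad 
G(\tau)=\inf_{\lambda>0}\frac{\tau+\ell(\lambda)}{\lambda},\qquad G(\infty)=\frac{\sqrt\pi}2 . \tag{3.3}
$$

Appendix C shows that $G$ increases continuously from $0$ to $G(\infty)$.

**Theorem 2.** *Let $0<\tau\le\infty$.*

*(a) Take any Hamiltonian and any collection of at most $e^{\nu D}$ fixed $\alpha$-tests. Put $a=\alpha^{1/3}$. With high probability, every test in the collection obeys*

$$
\sup_{|T|\le e^{\tau D}}\langle\psi(T)|P|\psi(T)\rangle\le\Big(G(\tau)+a+\sqrt{\nu+2a^2\log(3/a)}\Big)^2+a+o(1). \tag{3.4}
$$

*(b) For a generic spectrum, there is a fixed interior for which the left side equals $G(\tau)^2+o(1)$ with high probability.*

For one interior and many modes, the optimum is thus $G(\tau)^2$. With unlimited time, a firewall probability of $1-\pi/4\approx0.215$ remains.

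*Proof of (a).* For a fixed unit vector $v\in\mathcal W$, set

$$
f_v(g)=\sup_{|T|\le e^{\tau D}}\operatorname{Re}\langle v|e^{-i(H-E_0)T}|g\rangle .
$$

This function is 1-Lipschitz. We first show that, uniformly in $v$,

$$
\mathbb Ef_v\le\sqrt D\,\big(G(\tau)+o(1)\big). \tag{3.5}
$$

For $\tau=\infty$, this follows from $f_v\le\sum_j|v_j|R_j$ and $\sum_j|v_j|\le\sqrt D$.

For finite $\tau$, replace the time interval by a grid of $L=e^{\tau D+o(D)}$ points, at the cost of an error $\|g\|/D$. Put $u_j=\sqrt D|v_j|$. At each fixed time, and given the moduli $R_j$,

$$
\mathbb E\Big[e^{\lambda\sqrt D\operatorname{Re}\langle v|e^{-i(H-E_0)T}|g\rangle}\,\Big|\,R\Big]=\prod_jI_0(\lambda u_jR_j).
$$

Bound the exponential of the maximum by the sum over the grid. Apply Jensen's inequality at fixed $R$, and then average over $R$. The result is

$$
\lambda\sqrt D\;\mathbb E\max_{\rm grid}\operatorname{Re}\langle v|e^{-i(H-E_0)T}|g\rangle\le\log L+\sum_j\ell(\lambda u_j).
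$$

The function $t\mapsto\ell(\sqrt t)$ is concave by appendix A, and $\sum_ju_j^2=D$. The last sum is therefore at most $D\ell(\lambda)$. Optimizing over $\lambda$ gives (3.5).

Next, compress a test $P$ to $\mathcal W$, and let $Q$ project onto its eigenvalues above $a$. The compressed test is at most $Q+a$, and $\operatorname{rank}Q\le a^2D$. The unit sphere in the range of $Q$ has an $a$-net $\mathcal N$ with at most $(3/a)^{2a^2D}$ points. Consequently,

$$
\sup_{|T|\le e^{\tau D}}\|Qe^{-iHT}g\|\le\max_{v\in\mathcal N}f_v(g)+a\|g\| .
$$

Apply (2.1) with $t^2=D[\nu+2a^2\log(3/a)]+\sqrt D$ to every net point of every test. The total failure probability is at most $e^{-\sqrt D}$. Since $\|g\|/\sqrt D\to1$ in probability, (3.4) follows. ∎

Part (b) is proved in appendix C. The bound for $\tau=\infty$ used only a common eigenbasis. It therefore also holds for any number of parameters whose generators preserve $\mathcal W$ and commute with each other.

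### 3.3 The Natural Cone

The natural cone of a reference state $\Psi_0$ lies in the small Hilbert space $\mathcal A\Psi_0$. If this space has dimension $o(D)$, its projector is an $o(1)$-test. By Theorem 2, the entire orbit of a typical state stays at distance at least

$$
\sqrt{1-\pi/4}-o(1)\approx0.46
$$

from the cone. The hitting estimate in [6] assumed that the cone spans the window, an assumption flagged there as a weakness.

Using several cones, as suggested at the end of [6], helps only if their number is doubly exponential. By (3.4), bringing the orbit close to one of $e^{\nu D}$ small cones requires $\nu\ge(1-\sqrt\pi/2)^2-o(1)$.

Enlarging the algebra or fine-tuning the operators does not help either. Take any fixed operators $X_{mn}$, and apply Lemma 1 with $\delta=1/(2d^2)$. Since $\alpha_0\ge1/d$, the projector $Q$ is a $2\alpha_0$-test. For small $\alpha_0$, Theorem 2 gives $\langle Q\rangle\le4/5$ along the whole orbit. Hence, with high probability,

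$$
\inf_T\langle\psi(T)|\mathcal V|\psi(T)\rangle\ge\frac1{20d^4}.
$$

This violation of the mirror equations does not decrease with $S$, so it cannot be an $O(1/N)$ correction.

## 4 The Interior Hamiltonian

Time evolution fails because it cannot change the moduli $|\langle E_j|\psi\rangle|$. We now let the reference state evolve with a second Hamiltonian, which has different eigenvectors. Our claim is:

> *One parameter suffices when the interior has its own Hamiltonian.*

The prescription has three steps.

1. Fix $K$ and $\Psi_0$ once for the whole energy window.
2. Given $\psi$, find a time $T$ at which $\Psi_T=e^{iHT}e^{iKT}\Psi_0$ is close to $\psi$, up to a phase.
3. Use the interior of $\Psi_T$. We denote its vacuum projector by $P_T$.

The strongest statement holds in the *mode model*, where the exterior modes are exactly conserved:

$$
H=\sum_n\Omega_ne_{nn}+H_{\mathcal R},\qquad 2\,\delta E<\min_{m\ne n}|\Omega_m-\Omega_n| .
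$$

For a fixed set of modes, the condition on $\delta E$ is independent of $S$. It implies

$$
\mathcal W=\bigoplus_n|n\rangle\otimes\mathcal R_n,
$$

with mutually orthogonal subspaces $\mathcal R_n$ of dimension $p_nD$. Each level of $H_{\mathcal R}$ occurs at most once in the window, so the displacements of section 2.1 preserve the form of $H$.

**Theorem 3.** *Let $1/D\le\epsilon<1$, and let the spectrum be generic. There are a Hermitian $K$ with $\|K\|\le\eta$ and a state $\Psi_0$ with the following property. For all but a fraction $1/D$ of typical states, there is a time*

$$
0\le T\le\frac{2\pi}{\eta}\lceil\epsilon^{-D}\rceil
$$

*at which $\Psi_T$ is in equilibrium and*

$$
\sqrt{1-\langle\psi|P_T|\psi\rangle}\le\sqrt\epsilon+C\sqrt{S}\,e^{-S/2}. \tag{4.1}
$$

*In the mode model, $K$ can be chosen to commute with $\mathcal A$, and for every $T$*

$$
\tilde e_{mn}(T)=e^{i(\Omega_m-\Omega_n)T}\,e^{iHT}e^{iKT}\,\tilde e_{mn}(0)\,e^{-iKT}e^{-iHT}. \tag{4.2}
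$$

Taking $\epsilon=e^{-\tau+o(1)}$ gives a smooth horizon with probability at least $1-e^{-\tau}-o(1)$ within the range $e^{\tau D}$. This matches (3.2) as $\alpha\to0$. Taking $\epsilon=1/D$ gives a firewall probability $O(Se^{-S})$.

### 4.1 Basic Properties

Split the window into sectors $\mathcal W=\bigoplus_{s=1}^b\mathcal W_s$, of dimensions $D_s=q_sD$. In general we use one sector. In the mode model, we use the $d$ sectors $|n\rangle\otimes\mathcal R_n$.

In the energy basis, let $U=\bigoplus_sU_s$ with independent Haar-random unitaries $U_s$. Let $\Lambda$ be diagonal, with independent entries uniform on $[0,\eta]$. Define

$$
K=U\Lambda U^\dagger,\qquad \Psi_0=U\mathbf u,\qquad \mathbf u=D^{-1/2}(1,\dots,1).
$$

We will show that some choice of $U$ and $\Lambda$ works.

With one sector, $\Psi_T$ is Haar distributed at each $T$. It is therefore in equilibrium with probability at least $7/8$.

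In the mode model, the block of $K$ in sector $n$ defines an operator $K_n$ on $\mathcal R_n$. These spaces are orthogonal, so $K$ extends to $1\otimes\bigoplus_nK_n$, which commutes with $\mathcal A$. Moreover,

$$
\Psi_T=\sum_n\sqrt{p_n}\,|n\rangle\otimes\phi_n(T),\qquad 
\phi_n(T)=e^{i(\Omega_n+H_{\mathcal R})T}e^{iK_nT}\phi_n(0)\in\mathcal R_n ,
$$

where the $\phi_n(T)$ are unit vectors. Thus $\sigma_{\Psi_T}=\sigma$ at all times, and $\tilde e_{mn}(T)=|\phi_m(T)\rangle\langle\phi_n(T)|$ obeys (4.2).

### 4.2 Going from a Typical State to $\Psi_T$

We examine the times $t_1,\dots,t_L$, with $L=\lceil\epsilon^{-D}\rceil$, and count those at which $\Psi_{t_k}$ is close to $\psi$. Throughout, $D$ is large.

#### The First Moment

Let $\psi_s$ be the component of $\psi$ in sector $s$. For $j$ in that sector, put $w_j=D_s|\langle E_j|\psi\rangle|^2/\|\psi_s\|^2$. These weights have mean one. We call $\psi$ *regular* if, in every sector,

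$$
\frac1{D_s}\sum_jw_j^2\le\frac94,\qquad \frac1{D_s}\sum_j\log w_j\ge-\frac35, \tag{4.3}
$$

and if in addition $\sum_s(\|\psi_s\|-\sqrt{q_s})^2\le8b/D$.

By the law of large numbers, the averages in (4.3) tend to $2$ and $-\gamma=-0.577\ldots$. Also,

$$
\mathbb E(\|\psi_s\|-\sqrt{q_s})^2\le\operatorname{Var}(\|\psi_s\|^2)/q_s\le1/D .
$$

A typical state therefore fails to be regular with probability at most $1/8+o(1)\le3/8$.

Let $x_s^k$ and $y_s^k$ be the normalized components in sector $s$ of $e^{-iHt_k}\psi$ and $e^{i\Lambda t_k}\mathbf u$. With $z_s^k=\langle U_sy_s^k|x_s^k\rangle$, we have

$$
\langle\Psi_{t_k}|\psi\rangle=\sum_s\sqrt{q_s}\,\|\psi_s\|\,z_s^k . \tag{4.4}
$$

Let $B_k$ be the event that $|z_s^k|^2\ge1-\epsilon$ and $|\arg z_s^k|\le D^{-1/2}$ for all $s$.

For a Haar-random unit vector in $\mathbb C^n$, the overlap $z$ with a fixed unit vector has a uniform phase, independent of $|z|$, and $\Pr(|z|^2\ge1-\epsilon)=\epsilon^{n-1}$. Hence

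$$
\Pr(B_k\mid\psi,\Lambda,\xi)=\Pr(B_k\mid U,\Lambda,\xi)=\mu,\qquad \mu=\epsilon^{D-b}(\pi\sqrt D)^{-b}.
$$

Let $A_k$ be the event that $B_k$ occurs, $\psi$ is regular, and $\Psi_{t_k}$ is in equilibrium. The two conditional probabilities let us subtract the two exceptional cases separately:

$$
\Pr(A_k\mid\xi)\ge\mu\Big(1-\frac38-\frac18\Big)=\frac\mu2 .
$$

The number $Z$ of events $A_k$ that occur therefore obeys $\mathbb E[Z\mid\xi]\ge L\mu/2$ for every $\xi$.

#### The Second Moment

Fix a regular $\psi$ and two indices $k\ne l$. In each sector,

$$
\langle x_s^k|x_s^l\rangle=\frac1{D_s}\sum_jw_je^{iE_j(t_k-t_l)},\qquad 
\langle y_s^k|y_s^l\rangle=\frac1{D_s}\sum_je^{-i\Lambda_j(t_k-t_l)} .
$$

All these phases are independent and uniform. Put

$$
\chi_s=1-\min\big(|\langle x_s^k|x_s^l\rangle|^2,\ |\langle y_s^k|y_s^l\rangle|^2\big).
$$

By Lemma 2 of appendix B, the probability over $U_s$ that both $|z_s^k|^2$ and $|z_s^l|^2$ reach $1-\epsilon$ is at most $\epsilon^{2D_s-3}\chi_s^{-(D_s-2)}$. By Lemma 3, the last factor has mean at most $108D_s^2$. The sectors are independent given $\psi$, so

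$$
\Pr(A_k\cap A_l)\le(108D^2)^b\epsilon^{2D-3b}=\mu^2\,(108\pi^2D^3/\epsilon)^b .
$$

Since $\epsilon\ge1/D$ and $L\mu\ge(\pi\sqrt D)^{-b}$, including the diagonal terms gives

$$
\mathbb EZ^2\le2(108\pi^2D^4)^b(L\mu)^2 .
$$

By Markov's inequality, $\mathbb E[Z^2\mid\xi]\le D\,\mathbb EZ^2$ outside a set of spectra of probability $1/D$. For every remaining spectrum, the Cauchy–Schwarz inequality gives

$$
\Pr(Z>0\mid\xi)\ge\frac1{8D(108\pi^2D^4)^b}\ge D^{-4b-2}.
$$

We can thus fix $U$ and $\Lambda$ so that $Z>0$ on a set of states of measure at least $D^{-4b-2}$.

#### From Some States to Almost All

With $K$ and $\Psi_0$ now fixed, define the 1-Lipschitz function

$$
f(\psi)=\min\big\{\operatorname{dist}(\psi,\mathbb C\Psi_{t_k}):\ 1\le k\le L,\ \Psi_{t_k}\text{ in equilibrium}\big\}.
$$

Suppose that $A_k$ occurs. The unit vector

$$
\hat\psi=\sum_s\sqrt{q_s}\,e^{-i\arg z_s^k}\,\psi_s/\|\psi_s\|
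$$

lies within $(1+\sqrt{8b})/\sqrt D$ of $\psi$. As in (4.4), its overlap with $\Psi_{t_k}$ is $\sum_sq_s|z_s^k|\ge\sqrt{1-\epsilon}$. Therefore

$$
f(\psi)\le f_0=\sqrt\epsilon+(1+\sqrt{8b})/\sqrt D
$$

on a set of measure at least $D^{-4b-2}$.

Take $t^2=(4b+3)\log D/(D-1)$ in (2.1). The exceptional probability is $2D^{-4b-3}$, which is smaller than $D^{-4b-2}$. The median of $f$ is therefore at most $f_0+t$, and $f\le f_0+2t$ outside a set of measure at most $1/D$.

Finally, (2.4) shows that $\sqrt{1-\langle\psi|P_T|\psi\rangle}\le f(\psi)+C/\sqrt D$ at the minimizing time. This proves (4.1) and completes the proof of Theorem 3. ∎

### 4.3 Consistency Checks

The interior of $\Psi_T$ commutes exactly with the exterior algebra. By (2.3), the violation of each mirror equation on $\psi$ is at most $C\|A\|$ times the right side of (4.1). The construction therefore also covers exterior excitations $A\psi$.

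In the mode model, $\phi_n(T)$ has energy within $\delta E$ of $E_0-\Omega_n$. Hence

$$
\big\|[H,\tilde e_{mn}(T)]+(\Omega_m-\Omega_n)\tilde e_{mn}(T)\big\|\le2\,\delta E .
$$

The interior operators carry the opposite frequency to their exterior partners, up to the width of the window.

The parameter also behaves as a time, because

$$
\|e^{-iHt}\Psi_T-\Psi_{T-t}\|\le\eta|t| .
$$

With $\eta=e^{-S}$, evolving the black hole for any time $t\ll e^S$ simply replaces $T$ by $T-t$.

### 4.4 Some Subtleties

If no bound on $T$ is required, the random displacement can be dropped. It is enough that the levels in the window be rationally independent. To see this, obtain $U$ from Theorem 3 with an auxiliary generic spectrum. Then choose $\Lambda$ so that its entries and the actual levels are jointly rationally independent. By Kronecker's theorem, $(e^{iHT},e^{i\Lambda T})$ approaches every pair of diagonal unitaries. The new curve $\Psi_T$ therefore comes arbitrarily close to all the states used in the proof. Equilibrium is an open condition, so the firewall probability remains $O(Se^{-S})$.

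The narrow window in the mode model cannot simply be dropped from (4.2). Suppose that a wide window contains only $M\ll D$ levels of $H_{\mathcal R}$, and that $K$ acts on their span. The evolution is then specified by $2M+d$ phases, so $(C/\zeta)^{2M+d}$ tests approximate the whole family within $\zeta$. By Theorem 1, the probability of a smooth horizon tends to zero as $M/D$ and $\alpha_0$ do. Such a spectrum has many exact resonances. For a generic spectrum, (4.1) holds at any width, but we do not claim (4.2).

## 5 Conclusions

We have determined how far explicit time dependence can replace state dependence. Shifting fixed interior operators with the CFT Hamiltonian raises the probability of a smooth horizon from nearly zero to $\pi/4$, and no further in the limit of many modes. In particular, typical states do not reach the natural cone.

The idea of a single parameter nevertheless survives. One exponentially small interior Hamiltonian reduces the firewall probability to $O(Se^{-S})$. In the limit of many modes, it also attains the best possible relation between this probability and the range of the parameter.

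That range is doubly exponential in the entropy, and Theorem 1 shows that it must be. The parameter therefore carries an exponentially large amount of information about the microstate, and the objections to state dependence raised in [21, 22] still apply. We have proved that $K$ exists, but have not derived it from bulk dynamics. It would be interesting to know whether a gravitational effect can supply it.

## A Bessel Functions

The product formula $I_0(x)=\prod_k(1+x^2/j_k^2)$ runs over the positive zeros $j_k$ of $J_0$, which obey $\sum_kj_k^{-2}=1/4$. It shows that $t\mapsto\log I_0(\sqrt t)$ is concave, that $I_0'(x)/I_0(x)<x/2$ for $x>0$, and that

$$
I_0(x)\le e^{x^2/4}. \tag{A.1}
$$

We also need, for $x>0$,

$$
\frac{e^x}{6\sqrt{1+x}}\le I_0(x)\le\frac{e^{x-3/4}}{\sqrt x}. \tag{A.2}
$$

For the lower bound, restrict $I_0(x)=\pi^{-1}\int_0^\pi e^{x\cos\theta}d\theta$ to $\theta\le(1+x)^{-1/2}$. Then use $\cos\theta\ge1-\theta^2/2$ and $\pi\sqrt e<6$.

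For the upper bound, note that $\sqrt x\,e^{-x+x^2/4}$ has logarithmic derivative $(x-1)^2/(2x)\ge0$, and equals $e^{-3/4}$ at $x=1$. Together with (A.1), this covers $x\le1$.

For $x\ge1$, the ratio $r=I_0'/I_0$ obeys $r'=1-r/x-r^2$ and $r(1)<1/2$. At a first meeting with the curve $1-1/(2x)$, its slope would be $1/(4x^2)$. This is less than the slope $1/(2x^2)$ of the curve, so no meeting from below is possible. Thus $r<1-1/(2x)$, and $\sqrt x\,e^{-x}I_0(x)$ decreases for $x\ge1$.

## B Overlap of States

**Lemma 2.** *Let $x,x',y,y'$ be unit vectors in $\mathbb C^n$, with $n\ge3$. Suppose that $\chi=1-\min(|\langle x|x'\rangle|^2,|\langle y|y'\rangle|^2)$ is positive. For a Haar-random unitary $U$,*

$$
\Pr\big(|\langle Uy|x\rangle|^2\ge1-\epsilon,\ |\langle Uy'|x'\rangle|^2\ge1-\epsilon\big)\le\epsilon^{2n-3}\chi^{-(n-2)} .
$$

*Proof.* Replacing $U$ by $U^\dagger$ exchanges the two pairs, so we may assume $\chi=1-|\langle y|y'\rangle|^2$. The first event has probability $\epsilon^{n-1}$. Given $Uy=u$, we have

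$$
Uy'=\langle y|y'\rangle u+\sqrt\chi\,v,
$$

with $v$ uniform on the unit sphere of $u^\perp$.

The second event puts $Uy'$ within $\sqrt\epsilon$ of the line $\mathbb Cx'$. Projecting onto $u^\perp$ puts $v$ within $\sqrt{\epsilon/\chi}$ of a fixed complex line. Since $u^\perp$ has dimension $n-1$, this has probability at most $(\epsilon/\chi)^{n-2}$. ∎

**Lemma 3.** *Let $n\ge3$, and let $w_1,\dots,w_n$ have mean one and obey (4.3). For independent uniform phases, set*

$$
Y=\frac1n\sum_jw_je^{i\theta_j},\qquad Y'=\frac1n\sum_je^{i\theta'_j},\qquad \chi=1-\min(|Y|^2,|Y'|^2).
$$

*Then $\mathbb E\chi^{-(n-2)}\le108n^2$.*

*Proof.* The distribution of $Y$ is invariant under rotations, so

$$
\mathbb EI_0(\lambda n|Y|)=\mathbb Ee^{\lambda n\operatorname{Re}Y}=\prod_jI_0(\lambda w_j).
$$

For $0<r<1$, Markov's inequality and (A.2) give

$$
\Pr(|Y|\ge r)\le6\sqrt{1+\lambda n}\;e^{-n\Phi},\qquad \Phi=\lambda r-\frac1n\sum_j\log I_0(\lambda w_j).
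$$

The same holds for $Y'$, with weights one, a parameter $\lambda'$ and an exponent $\Phi'$. We choose $\lambda$ and $\lambda'$ so that

$$
\Phi+\Phi'\ge-\log(1-r^2). \tag{B.1}
$$

For $r^2\le1/2$, take $\lambda=8r/9$ and $\lambda'=2r$. By (A.1) and (4.3),

$$
\Phi+\Phi'\ge\tfrac49r^2+r^2\ge(2\log2)\,r^2\ge-\log(1-r^2).
$$

For $r^2>1/2$, take $\lambda=\lambda'=1/[2(1-r)]$. By (A.2) and (4.3),

$$
\Phi+\Phi'\ge-\log[2(1-r)]+\tfrac12-\tfrac3{10}=-\log(1-r^2)+\log\tfrac{1+r}2+\tfrac15 .
$$

Here $(1+r)/2>0.85>e^{-1/5}$, so (B.1) holds again.

In both cases, $\lambda,\lambda'\le2/(1-r^2)$. Multiplying the two tail bounds, with $t=1-r^2$, gives

$$
\Pr(\chi\le t)\le108\,n\,t^{n-1}.
$$

It follows that

$$
\mathbb E\chi^{-(n-2)}=1+\int_0^1(n-2)\,t^{-(n-1)}\Pr(\chi\le t)\,dt\le1+108n(n-2)\le108n^2 . \qquad ∎
$$

## C Attaining the Time Shift Bound

The function $\ell$ is strictly convex, with $\ell(0)=0$. Its derivative increases from $0$ to $\mathbb ER=\sqrt\pi/2$. Put $\tau_\lambda=\lambda\ell'(\lambda)-\ell(\lambda)$, which increases continuously from zero. Convexity gives

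$$
\tau_\lambda\ge\kappa\,\ell'(\lambda)-\ell(\kappa)\qquad(\kappa>0),
$$

with equality at $\kappa=\lambda$. Hence $G(\tau_\lambda)=\ell'(\lambda)$.

By (A.2), $\kappa\,\mathbb ER-\ell(\kappa)\ge\frac12\log\kappa-O(1)$. Sending $\lambda$ and then $\kappa$ to infinity shows that $\tau_\lambda$ is unbounded. Thus $(\tau_\lambda,\ell'(\lambda))$ traces the whole graph of $G$, which is continuous and increases to $\sqrt\pi/2$.

We now prove Theorem 2(b). By section 2.2, there is an equilibrium state $\Psi_0$ with equal moduli in the energy basis. We use its interior. Its vacuum projector has rank one and is a $1/D$-test, so part (a) supplies the upper bound.

For the lower bound, it suffices to treat finite $\tau$. Write

$$
\sqrt D\,\langle\Psi_0|e^{-iHt_k}|g\rangle=\sum_jR_je^{i\theta_j^k}.
$$

Given $R$, the phase vectors $\theta^k$ are uniform and pairwise independent. Indeed, $\theta^k$ is uniform given $\xi$, while $\theta^k-\theta^l$ is uniform and depends only on $\xi$.

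Fix $\lambda,\zeta>0$ with $\tau_\lambda+(1+\lambda)\zeta<\tau$. Consider the set of phases

$$
B=\Big\{\theta:\ \Big|\frac1D\sum_jR_j\cos\theta_j-\ell'(\lambda)\Big|\le\zeta\Big\}.
$$

Tilt the uniform measure by the density $\prod_je^{\lambda R_j\cos\theta_j}/I_0(\lambda R_j)$. Under the joint tilted law, the variables $R_j\cos\theta_j$ are independent with mean $\ell'(\lambda)$. By the law of large numbers, with high probability over $R$, the set $B$ has tilted probability at least $1/2$ and

$$
\frac1D\sum_j\log I_0(\lambda R_j)\ge\ell(\lambda)-\zeta .
$$

Bounding the density on $B$ then shows that its uniform probability obeys

$$
q\ge\tfrac12e^{-D[\tau_\lambda+(1+\lambda)\zeta]} .
$$

There are $L=e^{\tau D-o(D)}$ times $t_k$ in the allowed range. By pairwise independence and Chebyshev's inequality, the probability that no $\theta^k$ lies in $B$ is at most $1/(Lq)$, which tends to zero.

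With high probability, some time therefore has $|\langle\Psi_0|\psi(t_k)\rangle|\ge\ell'(\lambda)-\zeta-o(1)$. Let $\zeta\to0$ and $\tau_\lambda\to\tau$, and use (2.4). The probability of a smooth horizon is then at least $G(\tau)^2-o(1)$. ∎
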